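\documentclass[10pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
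\renewcommand{\d}{\mathrm{d}}
\newcommand{\Gc}{\Gamma^\nearrow_{\mathrm{cont}}(\C)}
\newcommand{\GL}{\Gamma^\nearrow_{\mathrm{Lip}}(\C)}

\begin{document}

\title[Uniqueness without growth conditions on convex cones]{Uniqueness without growth conditions for monotone Hamilton--Jacobi equations on convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamilton--Jacobi equation, monotonicity, acute cone, uniqueness class}
\subjclass[2020]{35A02, 35B51, 35D40, 35F21}

\begin{abstract}
We consider a Hamilton--Jacobi equation with a monotone nonlinearity on a closed convex cone, with no boundary condition. Chen and Xia proved that it is well-posed among monotone Lipschitz functions. We show that monotonicity alone determines the solution, for all such nonlinearities and all monotone Lipschitz data, if and only if the cone is acute. On an acute cone, existence and uniqueness extend to continuous data of linear growth, and this rate is optimal. On every other cone, linear growth of the solution is the exact threshold for uniqueness. The proofs rest on a comparison principle, valid on all cones, that involves no Lipschitz assumption.
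\end{abstract}

\maketitle

\section{Introduction}

Limits of free energies in statistical inference and in mean-field spin glasses can often be identified with, or bounded by, the viscosity solution of
\begin{align}\label{e.hj}
\begin{cases}
\partial_t f-\H(\nabla f)=0, & \text{on }\R_+\times\C,\\
f(0,\cdot)=\psi, & \text{on }\C;
\end{cases}
\end{align}
see \cite{M,CXtensor,CXspin,DM}. Here $\R_+=[0,\infty)$, the set $\C$ is a finite-dimensional closed convex cone, and $\H$ and $\psi$ increase along the dual cone. In general, $\H$ is neither convex nor globally Lipschitz.

Chen and Xia \cite[Theorem~1.2]{CX} proved that monotonicity makes a condition on $\partial\C$ unnecessary. Their theorem keeps a strong condition at infinity. For a locally Lipschitz $\H$, comparison and uniqueness are obtained among monotone functions that are Lipschitz in space, uniformly in time, and that stay within $O(t)$ of their initial values. Only for a globally Lipschitz $\H$ is the Lipschitz bound dropped at positive times. The subsequent treatments of \eqref{e.hj} known to us, such as \cite{CXspin,DM,CM}, also work with Lipschitz solutions. For a second-order equation on the half-line, Zhu \cite{Z} uses monotonicity in place of a boundary condition and assumes polynomial growth.

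On the whole space, uniqueness for a continuous nonlinearity is classical among uniformly continuous functions \cite{I,CL86}. Results free of growth conditions rely on structure such as global Lipschitzness or convexity of the nonlinearity \cite{CL87,St}. Without such structure, information may arrive from infinity; see the examples of Goritskii and Panov \cite{GP} for conservation laws. For the heat equation, Widder \cite{W} showed that a sign condition can replace any growth condition. Since monotonicity is a sign condition on the gradient, one may ask whether the Lipschitz class can simply be deleted from the uniqueness statement of \cite{CX}.

In this paper, we show that it can be deleted exactly when any two nonzero vectors of $\C$ form an acute angle. For the other cones, we identify the optimal growth condition on the solution.

The main idea is to compare a subsolution $u$ with all the small translates of a supersolution $v$ in an interior direction, while rewarding the translation linearly. If $u-v$ is bounded above, a large enough reward forces the optimal translation to be nonzero. This bounds one directional derivative of $v$ at the contact point. As the gradient lies in a pointed cone, the whole gradient is then bounded. This use of translates is in the spirit of the weak Bernstein method \cite{B}. The boundary is handled by a barrier, as in \cite{CN,So,CX}.

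\subsection{Definitions and the main results}

Let $\cH\neq\{0\}$ be a finite-dimensional Hilbert space. We write $B(x,r)$ for closed balls. We keep the notation of \cite{CX} where possible.

\subsubsection{Cones}
Throughout, $\C\subset\cH$ is a closed convex cone with $\C\cap(-\C)=\{0\}$ and with nonempty interior $\mathring\C$. Its dual cone is $\C^*=\{x:\la x,y\ra\geq0\ \forall y\in\C\}$. We write $x\preceq y$ if $y-x\in\C^*$, and we call $g$ \textit{increasing} if $g(x)\leq g(y)$ whenever $x\preceq y$. We say that $\C$ is \textit{acute} if
\begin{align*}
\la x,y\ra>0,\quad\forall x,y\in\C\setminus\{0\},
\end{align*}
and \textit{polyhedral} if it is generated by finitely many vectors.

\subsubsection{Viscosity solutions}
Let $\H:\C\to\R$ be continuous and increasing. Following \cite{CX}, we extend it to an increasing function $\sF:\cH\to[-\infty,\infty)$ by
\begin{align}\label{e.F}
\sF(p)=\inf\{\H(q):q\in\C,\ q\succeq p\}.
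\end{align}
A smooth $\phi$ \textit{touches $f$ from above} (resp., \textit{below}) at a point if $f-\phi$ vanishes and has a local maximum (resp., minimum) there.

\begin{definition}[Viscosity solutions]
An upper semi-continuous $f:\R_+\times\C\to\R$ is a \textit{subsolution} of $\HJ(\mathring\C,\H)$ if $\partial_t\phi\leq\sF(\nabla\phi)$ at each point of $(0,\infty)\times\mathring\C$ where a smooth $\phi$ touches $f$ from above. A lower semi-continuous $f$ is a \textit{supersolution} if the reverse inequality holds at each such point where $\phi$ touches $f$ from below. A \textit{solution} is a continuous function with both properties. It solves $\HJ(\mathring\C,\H;\psi)$ if also $f(0,\cdot)=\psi$.
\end{definition}

The same terms are used on $[0,T)\times\C$. If $f(t,\cdot)$ is increasing and $\phi$ touches $f$ from either side at an interior point $(t,x)$, then $\la\nabla\phi(t,x),y\ra\geq0$ for all $y\in\C^*$. Hence $\nabla\phi(t,x)\in\C$. For such $f$, the extension \eqref{e.F} plays no role and the definition agrees with that of \cite{CX}. We need $\sF$ only for auxiliary functions.

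\subsubsection{Classes of functions}
Let $\Gc$ and $\GL$ consist of the increasing functions on $\C$ that are continuous and Lipschitz, respectively. Set
\begin{align*}
\fM=\{f:\R_+\times\C\to\R\ |\ f(t,\cdot)\text{ is increasing for every }t\}.
\end{align*}
Let $\fG$ be the class of $f:\R_+\times\C\to\R$ such that, for every $T>0$, there is $C$ with
\begin{align*}
f(0,x)-C\leq f(t,x)\leq C(1+|x|),\quad\forall(t,x)\in[0,T]\times\C.
\end{align*}
It contains the classes $\mathfrak L$ and $\mathfrak L_{\mathrm{Lip}}$ of \cite{CX}. For solutions, the lower bound is automatic if $\H$ is bounded below, which is always the case when $\C\subset\C^*$.

\begin{theorem}\label{t.main}
Let $\H\in\Gc$.
\begin{enumerate}
\setlength\itemsep{0.6em}
\item\label{i.cp} (Comparison principle)

\noindent Let $u,v\in\fM$ be a subsolution and a supersolution of $\HJ(\mathring\C,\H)$, with $v(t,\cdot)$ continuous for each $t$. If $u-v$ is bounded above on $[0,T]\times\C$ for every $T$, then $\sup_{\R_+\times\C}(u-v)=\sup_{\{0\}\times\C}(u-v)$.

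\item\label{i.acute} (Acute cones)

\noindent If $\C$ is acute and $\psi\in\Gc$ satisfies $\sup_{x\in\C}\psi(x)/(1+|x|)<\infty$, then $\HJ(\mathring\C,\H;\psi)$ has exactly one solution in $\fM$.

\item\label{i.poly} (Polyhedral cones)

\noindent If $\C$ is polyhedral, $\C\subset\C^*$, and $\psi\in\Gc$ is bounded, then $\HJ(\mathring\C,\H;\psi)$ has at most one solution in $\fM$.

\item\label{i.lip} (Arbitrary cones)

\noindent If $\psi\in\GL$, then $\HJ(\mathring\C,\H;\psi)$ has exactly one solution $f$ in $\fM\cap\fG$. It is Lipschitz, and $\nabla f\in\C\cap B(0,\|\psi\|_{\mathrm{Lip}})$ almost everywhere. It is given by the Hopf--Lax formula \eqref{e.HL} if $\H$ is convex, and by the Hopf formula \eqref{e.Hopf} if $\psi$ is convex.
\end{enumerate}
\end{theorem}

The next theorem shows that the rates of growth in Parts \eqref{i.cp}, \eqref{i.acute} and \eqref{i.lip} cannot be improved by any unbounded factor.

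\begin{theorem}\label{t.sharp}
Let $\omega:\R_+\to\R_+$ be nondecreasing and unbounded. Below, the bounds hold on $[0,T]\times\C$ for every $T$, with $C$ depending on $u$ and $T$.
\begin{enumerate}
\setlength\itemsep{0.6em}
\item\label{i.nonacute} (Cones that are not acute)

\noindent If $\C$ is not acute, there are smooth $\H\in\Gc$ and $\psi\in\GL$ such that $\HJ(\mathring\C,\H;\psi)$ has uncountably many solutions $u\in\fM$ satisfying
\[\psi(x)\leq u(t,x)\leq C+|x|\,\omega(|x|).\]

\item\label{i.super} (Superlinear initial conditions)

\noindent For every $\C$, there are locally Lipschitz $\H,\psi\in\Gc$, with $|\nabla\psi(x)|\leq2+\omega(|x|)$ almost everywhere, such that $\HJ(\mathring\C,\H;\psi)$ has uncountably many solutions $u\in\fM$ satisfying
\[0\leq u(t,x)-\psi(x)\leq C+\omega(|x|).\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c.iff}
The problem $\HJ(\mathring\C,\H;\psi)$ has a unique solution in $\fM$ for all $\H\in\Gc$ and $\psi\in\GL$ if and only if $\C$ is acute. The same holds if $\H$ and $\psi$ are required to be smooth.
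\end{corollary}

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.sharp} and of Corollary~\ref{c.iff}]
For Theorem~\ref{t.main}~\eqref{i.cp}, add a constant to $v$ so that $\sup_{\{0\}\times\C}(u-v)=0$. Proposition~\ref{p.cp} gives $u\leq v$ on $\R_+\times\mathring\C$. With $\e\in\mathring\C\cap\C^*$ as in Section~\ref{s.prelim}, we get $u(t,x)\leq u(t,x+\eps\e)\leq v(t,x+\eps\e)$ for every $x\in\C$, and we let $\eps\to0$. Part~\eqref{i.acute} is Corollary~\ref{c.acute}. Part~\eqref{i.poly} follows from Proposition~\ref{p.poly} and Part~\eqref{i.cp}. Part~\eqref{i.lip} combines Propositions~\ref{p.exist} and~\ref{p.var}. Theorem~\ref{t.sharp} follows from Propositions~\ref{p.ex1} and~\ref{p.ex2}. The corollary follows from Theorem~\ref{t.main}~\eqref{i.acute} and Theorem~\ref{t.sharp}~\eqref{i.nonacute}.
\end{proof}

Part~\eqref{i.lip} also removes the Fenchel--Moreau property of $\C$ and the lower bound on $\H$ that are assumed for the variational formulas in \cite{CX}. This is a short deduction from the classical formulas, included for completeness.

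\begin{example}
The cone $\{0\leq x_1\leq\dots\leq x_k\}\subset\R^k$ from spin glasses with scalar spins is acute. The orthant $\R_+^d$ with $d\geq2$ is not, and the problem
\begin{align*}
\partial_tf=\exp(\partial_1f)\,\partial_2f,\qquad f(0,x)=\log(1+x_2),
\end{align*}
has uncountably many solutions in $\fM$ by Proposition~\ref{p.ex1}. By Theorem~\ref{t.main}~\eqref{i.poly}, no such example on the orthant has a bounded initial condition. Replacing $x_1,x_2$ by two diagonal entries gives an example on the cone of positive semi-definite matrices.
\end{example}

Our optimality statements concern the class of all increasing nonlinearities. We do not decide whether the growth condition is needed for a particular subclass, such as polynomials, on a cone that is not acute.

\subsection{Organization of the paper}
Section~\ref{s.prelim} gathers elementary tools. Section~\ref{s.wp} contains the comparison principle and the theory for Lipschitz data. In Section~\ref{s.growth}, we show that monotone solutions obey growth bounds automatically. Section~\ref{s.stab} completes the treatment of acute cones. The counterexamples are built in Section~\ref{s.ex}, and the variational formulas are derived in Section~\ref{s.var}.

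\subsubsection{Additional notation}
We use $\vee$ and $\wedge$ for the maximum and the minimum, and set $r_+=r\vee0$.

\section{Preliminary results}\label{s.prelim}

We fix an interior direction and a barrier for $\partial\C$. Then we recall a few standard facts and record what acuteness means for the order.

\subsection{An interior direction and a barrier}
By \cite[Lemma~2.3]{CX}, the cone $\C\cap\C^*$ has nonempty interior. We fix a unit vector $\e$ and $\gamma\geq1$ such that $B(\e,1/\gamma)\subset\C\cap\C^*$. Since $\e-q/(\gamma|q|)\in\C^*$ for $q\neq0$, we have
\begin{align}\label{e.gamma}
q\preceq\gamma|q|\e\quad\forall q\in\cH,\qquad\qquad|p|\leq\gamma\la\e,p\ra\quad\forall p\in\C.
\end{align}
Our barrier is the characteristic function of the cone (see \cite[Chapter~I]{FK}),
\begin{align*}
\beta(x)=\int_{\C^*}\exp(-\la x,y\ra)\,\d y,\quad x\in\C.
\end{align*}
On $\mathring\C$, it is smooth and positive, and $\nabla\beta\preceq0$. If $x\in\partial\C$, there is $y_0\in\C^*\setminus\{0\}$ with $\la x,y_0\ra=0$, and integration over $B(\e,1/\gamma)+\R_+y_0$ gives $\beta(x)=\infty$. By Fatou's lemma, $\beta$ tends to $\infty$ at every point of $\partial\C$.

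\subsection{Standard facts}
We use the following properties; see \cite[Chapter~II]{BCD} and \cite[Chapter~10]{E}.
\begin{enumerate}[label=\rm(V\arabic*)]
\item\label{V1} Let $\Theta(t,x,z)$ be smooth with $\partial_z\Theta>0$. If $\phi$ touches $\Theta(t,x,u(t,x))$ at a point, then locally $\phi=\Theta(t,x,\tilde\phi)$ for a smooth $\tilde\phi$ touching $u$ from the same side.
\item\label{V2} If $u$ is continuous on $[0,T]\times\C$ and $\partial_tu\leq C$ (resp., $\geq C$) in the viscosity sense in the interior, then $u-Ct$ is nonincreasing (resp., nondecreasing) in $t$.
\item\label{V3} For a continuous nonlinearity, subsolutions and supersolutions are stable under locally uniform convergence.
\item\label{V4} For a continuous nonlinearity, a continuous function that is a solution on both sides of a time slice $\{t=t_0\}$ is a solution across it.
\end{enumerate}

\subsection{Acute cones}
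If $\C$ is acute, compactness gives $c\in(0,1]$ with $\la p,y\ra\geq c|p||y|$ for all $p,y\in\C$. Therefore $\C\subset\C^*$, and
\begin{align}\label{e.acute}
q\preceq p\qquad\text{whenever }p\in\C,\ q\in\cH,\ |q|\leq c|p|.
\end{align}

\begin{lemma}\label{l.F}
If $\C$ is acute, then $\sF$ is finite and continuous.
\end{lemma}

\begin{proof}
We have $\sF\geq\H(0)$. If $q$ is admissible in \eqref{e.F} for $p$, then $q+\gamma|p'-p|\e$ is admissible for $p'$. This gives upper semi-continuity. If $|p|\leq r$, then $\gamma r\e$ is admissible for $p$, and \eqref{e.acute} gives $\H(q)\geq\H(\gamma r\e)$ for all $q\in\C$ with $|q|\geq\gamma r/c$. So, for $|p|\leq r$, the infimum can be restricted to a fixed compact set. This gives lower semi-continuity.
\end{proof}

\section{Well-posedness}\label{s.wp}

In this section, $\C$ is arbitrary and $\H\in\Gc$. We prove the comparison principle for subsolutions that need not be increasing, as this is required in Section~\ref{s.growth}. We then treat Lipschitz initial conditions.

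\subsection{Comparison principle}
The new case below is the first one. The second is standard, and we cover it with the same argument.

\begin{proposition}[Comparison principle]\label{p.cp}
Let $u$ and $v$ be a subsolution and a supersolution on $[0,T)\times\C$ such that $u(0,\cdot)\leq v(0,\cdot)$ and $M=\sup(u-v)<\infty$. Suppose that either
\begin{enumerate}[label=\rm(\roman*)]
\item\label{c1} $v(t,\cdot)\in\Gc$ for every $t$; or
\item\label{c2} $u\leq v$ outside a bounded set.
\end{enumerate}
Then $u\leq v$ on $[0,T)\times\mathring\C$.
\end{proposition}

\begin{proof}
Suppose that $u(t_0,x_0)>v(t_0,x_0)$ for some $x_0\in\mathring\C$. We first consider case~\ref{c1}.

\textit{Step 1.} We choose the parameters. Fix $\eps,\eta>0$ so small that
\begin{align*}
u(t_0,x_0)-v(t_0,x_0+\eps\e)-\eta\beta(x_0)-\frac{\eta}{T-t_0}>0,
\end{align*}
and set $K=M/\eps$. For $(t,x,\sigma)\in[0,T)\times\mathring\C\times[0,\eps]$, define
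\begin{gather*}
\zeta(t,x,\sigma)=K(\eps-\sigma)+\eta\beta(x)+\frac{\eta}{T-t}+\rho\la\e,x\ra,\\
\Psi(t,x,\sigma)=u(t,x)-v(t,x+\sigma\e)-\zeta(t,x,\sigma).
\end{gather*}
Here $\rho>0$ is chosen last, so small that $\Psi(t_0,x_0,\eps)>0$ and
\begin{align}\label{e.rho}
\H(p+\rho\e)-\H(p)<\eta T^{-2},\quad\forall p\in\C\cap B(0,\gamma K).
\end{align}
Since $v$ is increasing in space, we have $\Psi\leq M-\zeta$, and $\Psi<0$ when $t=0$. Since $K\eps=M$, we also have $\Psi<0$ when $\sigma=0$. Hence $\{\Psi\geq0\}$ is a nonempty compact subset of $(0,T)\times\mathring\C\times(0,\eps]$.

\textit{Step 2.} We double the variables. Let $Q\subset(0,T)\times\mathring\C$ be a compact neighborhood of the projection of $\{\Psi\geq0\}$. For $\alpha>0$, maximize
\begin{align}\label{e.double}
u(t,x)-v(s,y+\sigma\e)-\zeta(t,x,\sigma)-\frac\alpha2\left(|t-s|^2+|x-y|^2\right)
\end{align}
over $Q\times Q\times[0,\eps]$. As $\alpha\to\infty$, every limit point of maximizers has $(t,x)=(s,y)$ and maximizes $\Psi$; see \cite[Proposition~3.7]{CIL}. So we can fix $\alpha$ and a maximizer for which $(t,x)$ and $(s,y)$ are interior to $Q$ and $\sigma>0$. Set $\tau=\alpha(t-s)$ and $p=\alpha(x-y)$. The viscosity inequalities and $\nabla\beta\preceq0$ give
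\begin{align}\label{e.two}
\tau+\eta T^{-2}\leq\sF(p+\eta\nabla\beta(x)+\rho\e)\leq\sF(p+\rho\e),\qquad\tau\geq\sF(p).
\end{align}

\textit{Step 3.} We bound $p$. As $v$ is increasing in space, $p\in\C$. Since $\sigma>0$, we may replace $(y,\sigma)$ by $(y+\delta\e,\sigma-\delta)$ in \eqref{e.double} for small $\delta>0$. The term involving $v$ is unchanged, and maximality gives
\begin{align*}
-K\delta+\delta\la\e,p\ra-\tfrac\alpha2\delta^2\leq0.
\end{align*}
Thus $\la\e,p\ra\leq K$, and $|p|\leq\gamma K$ by \eqref{e.gamma}. Now \eqref{e.two} contradicts \eqref{e.rho}.

In case~\ref{c2}, take $\eps=K=\rho=0$. For small $\eta$, the set $\{\Psi\geq0\}$ is again nonempty and compact, and it avoids $t=0$. Step 2 gives \eqref{e.two} with $\rho=0$, which is impossible.
\end{proof}

When $u$ and $v$ are continuous, the conclusion extends to $\partial\C$. We use this without further comment.

\subsection{Lipschitz initial conditions}

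\begin{proposition}[Existence and uniqueness]\label{p.exist}
Let $\psi\in\GL$ and $L=\|\psi\|_{\mathrm{Lip}}$. Then $\HJ(\mathring\C,\H;\psi)$ has exactly one solution $f$ in $\fM\cap\fG$. It is Lipschitz, and $f(t,\cdot)$ is $L$-Lipschitz for every $t$.
\end{proposition}

\begin{proof}
By \cite[Lemma~2.4]{CX} and its proof, the function
\begin{align*}
\bar\psi(x)=\inf\{\psi(y):y\in\C,\ y\succeq x\},\quad x\in\cH,
\end{align*}
is an increasing $L$-Lipschitz extension of $\psi$, and it is convex if $\psi$ is convex. Let $\sG:\cH\to\R$ be any continuous function equal to $\H$ on $\C\cap B(0,L)$. The problem
\begin{align}\label{e.whole}
\partial_t\bar f=\sG(\nabla\bar f)\quad\text{on }(0,\infty)\times\cH,\qquad\bar f(0,\cdot)=\bar\psi,
\end{align}
has a unique solution that is uniformly continuous on bounded time intervals, and ordered data give ordered solutions \cite{I,CL86}. Comparing translates shows that $\bar f(t,\cdot)$ is increasing and $L$-Lipschitz. So the gradients of touching functions lie in $\C\cap B(0,L)$. Hence the restriction $f$ of $\bar f$ solves $\HJ(\mathring\C,\H;\psi)$, and it is Lipschitz in time by \ref{V2}.

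Let $u\in\fM\cap\fG$ be another solution. Fix $T$, let $C$ be as in the definition of $\fG$, and take $K>C\vee L$. For each $x_0\in\C$, the smooth function
\begin{align*}
\psi(x_0)+K\left(1+|x-x_0|^2\right)^{1/2}+t\H(\gamma K\e)
\end{align*}
is a supersolution by \eqref{e.gamma}. It dominates $u$ at $t=0$ and for large $|x|$. Proposition~\ref{p.cp}~\ref{c2} gives $u(t,x_0)\leq\psi(x_0)+K+t\H(\gamma K\e)$ for $t<T$. Together with $u\geq\psi-C$, this shows that $u-f$ is bounded on $[0,T)\times\C$. Proposition~\ref{p.cp}~\ref{c1}, applied twice, gives $u=f$.
\end{proof}

\section{Growth of solutions}\label{s.growth}

We now bound solutions in $\fM$ without assuming anything at infinity. The method is to build subsolutions out of the solution itself and to compare them with it. The subsolutions are designed to exceed the solution by at most a constant, so that Proposition~\ref{p.cp} applies however fast the solution grows.

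In this section and the next, $\C\subset\C^*$. Subtracting $\psi(0)+t\H(0)$ from the solution, we may and do assume that
\begin{align*}
\H(0)=0,\qquad\psi\geq0.
\end{align*}
Then $\sF\geq0$. By \ref{V2}, every solution is nondecreasing in time, and hence nonnegative.

\begin{lemma}[Amplification]\label{l.amp}
Let $u\in\fM$ solve $\HJ(\mathring\C,\H;\psi)$, where $\psi\leq\ell=L_0+L\la\e,\cdot\ra$ and $L_0,L\geq0$. Suppose that $h\geq0$ satisfies
\begin{align}\label{e.alt}
\H(p)\leq h\quad\text{or}\quad p\succeq2L\e,\qquad\forall p\in\C.
\end{align}
Then, for every $\kappa\geq1$,
\begin{align*}
\kappa\big(u(t/\kappa,x)-\ell(x)\big)-ht\leq u(t,x),\quad\forall(t,x)\in\R_+\times\C.
\end{align*}
\end{lemma}

\begin{proof}
Let $\theta:\R\to\R_+$ be smooth and bounded, with $\theta=0$ on $(-\infty,0]$ and $0\leq\theta'\leq\kappa-1$. Set
\begin{align*}
U(t,x)=u(t/\kappa,x)+\theta\big(u(t/\kappa,x)-\ell(x)\big)-ht.
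\end{align*}
Let $\phi$ touch $U$ from above at an interior point. By \ref{V1}, there are $p\in\C$, $\tau\leq\H(p)$ and $\lambda\in[0,\kappa-1]$ such that, at this point,
\begin{align*}
\partial_t\phi=\frac{1+\lambda}{\kappa}\tau-h\leq\H(p)-h,\qquad\nabla\phi=p+\lambda(p-L\e).
\end{align*}
In the first alternative of \eqref{e.alt}, we have $\partial_t\phi\leq0\leq\sF(\nabla\phi)$. In the second, we have $\nabla\phi\succeq p$, so $\partial_t\phi\leq\H(p)\leq\sF(\nabla\phi)$. Thus $U$ is a subsolution.

Moreover, $U(0,\cdot)=\psi$, and $U\leq u+\sup\theta$ because $u$ is nondecreasing in time. Proposition~\ref{p.cp}~\ref{c1} gives $U\leq u$. We conclude by letting $\theta(z)$ tend to $(\kappa-1)z_+$ and using $\ell\geq0$.
\end{proof}

\subsection{Acute cones}

\begin{proposition}[Automatic linear growth]\label{p.growth}
Let $\C$ be acute and let $u\in\fM$ solve $\HJ(\mathring\C,\H;\psi)$, where $\psi\leq\ell=L(1+\la\e,\cdot\ra)$. With $h=\max_{\C\cap B(0,2L/c)}\H$, we have
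\begin{align*}
u(t,z)\leq\ell(z)+ht+\tfrac14u(4t,0),\quad\forall(t,z)\in\R_+\times\C.
\end{align*}
\end{proposition}

\begin{proof}
Condition \eqref{e.alt} holds by \eqref{e.acute}. Fix $z\in\C$ and set
\begin{align*}
U(t,x)=4\big(u(t/4,z+x/2)-\ell(z+x/2)\big)-ht.
\end{align*}
If $\phi$ touches $U$ from above at an interior point, then $\partial_t\phi\leq\H(p)-h$ and $\nabla\phi=p+(p-2L\e)$ there, for some $p\in\C$. As in the previous proof, \eqref{e.alt} shows that $U$ is a subsolution. Also, $U(0,\cdot)\leq0\leq\psi$.

If $|x|\geq2|z|/c$, then $z+x/2\preceq x$ by \eqref{e.acute}. For such $x$, Lemma~\ref{l.amp} with $\kappa=4$ gives
\begin{align*}
U(t,x)\leq u(t,z+x/2)\leq u(t,x).
\end{align*}
By Proposition~\ref{p.cp}, we get $U\leq u$ everywhere. It remains to evaluate this at $(4t,0)$.
\end{proof}

\subsection{Polyhedral cones}
On the orthant, the relation $z+x/2\preceq x$ can fail for arbitrarily large $x$ near a face. We therefore use several points $z$, one for each face along which the solution is unbounded. The corresponding translates are combined by a supremal convolution, a device related to the convex envelope method of \cite{ALL}.

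\begin{proposition}[Automatic boundedness]\label{p.poly}
Let $\C\subset\C^*$ be polyhedral. If $u\in\fM$ solves $\HJ(\mathring\C,\H;\psi)$ and $L_0=\sup\psi<\infty$, then $u$ is bounded on $[0,T]\times\C$ for every $T$.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_d$ generate $\C$, normalized by $\la a_i,\e\ra=1$. Then $x\preceq y$ if and only if $\la a_i,x\ra\leq\la a_i,y\ra$ for all $i$. Let $\cS_T$ be the family of sets $S\subset\{1,\dots,d\}$ such that $u(T,\cdot)$ is unbounded on
\begin{align*}
\C_{S,r}=\{x\in\C:\la a_i,x\ra\leq r\ \ \forall i\notin S\}
\end{align*}
for some $r>0$. The family $\cS_T$ grows with $T$, so it equals a fixed family $\cS$ for all large $T$. Suppose that the conclusion fails. Then $\{1,\dots,d\}\in\cS$, so $N=|\cS|\geq1$. Fix $T>0$ with $\cS_T=\cS$, and fix an $r$ that works for every $S\in\cS$. Given $M>0$, choose $z_S\in\C_{S,r}$ with $u(T,z_S)\geq M$ for each $S\in\cS$.

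\textit{Step 1.} We construct a subsolution. For $(t,y)\in[0,T+1)\times\mathring\C$, set
\begin{align*}
w_S(t,y)=u(t,z_S+y)-L_0-\beta(y)-\frac1{T+1-t},
\end{align*}
and set $w_S=-\infty$ elsewhere on $\R_+\times\C$. For $w\in[-\infty,\infty)^{\cS}$, let $\mathsf m(w)=-\log\sum_S\exp(-w_S)$. We have $\min w-\log N\leq\mathsf m(w)\leq\min w$. On $\R^{\cS}$, the partial derivatives of $\mathsf m$ are positive and sum to one. Define
\begin{align*}
U(t,x)=2N\max\Big\{\mathsf m\big((w_S(t_S,y_S))_{S\in\cS}\big)\ :\ t_S\geq0,\ y_S\in\C,\ 2N\sum_St_S=t,\ 2\sum_Sy_S=x\Big\}.
\end{align*}
The constraints define compact sets, locally uniformly in $(t,x)$. So the maximum is attained and $U_+$ is upper semi-continuous. Since $w_S(0,\cdot)\leq0$, we have $U_+(0,\cdot)=0$.

Let $\phi$ touch $U_+$ from above at an interior point. If $U_+=0$ there, then $\phi$ has a local minimum and the subsolution inequality is trivial. Otherwise, at a maximizer, all the $w_S(t_S,y_S)$ are positive. Hence $t_S\in(0,T+1)$ and $y_S\in\mathring\C$. Choose $S$ for which $\lambda=\partial_S\mathsf m\geq1/N$, and vary only $(t_S,y_S)$. By \ref{V1}, there are $p\in\C$ and $\tau\leq\H(p)$ with
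\begin{align*}
\partial_t\phi=\lambda\left(\tau-(T+1-t_S)^{-2}\right)\leq\H(p),\qquad\nabla\phi=N\lambda\left(p-\nabla\beta(y_S)\right)\succeq p.
\end{align*}
Thus $U_+$ is a subsolution.

\textit{Step 2.} Let $v(t,x)=u(t,r\e+x)$, which is a nonnegative solution in $\fM$. We show that $U_+-v$ is bounded above. Otherwise, $(U-v)(t^n,x^n)\to\infty$ along some sequence. Let $(t_S^n,y_S^n)_S$ be the corresponding maximizers, and note that $y^n_S\preceq x^n/2$. After passing to a subsequence, there is a set $I$ such that $\la a_i,x^n\ra$ tends to infinity for $i\in I$ and stays bounded for $i\notin I$.

For any fixed $S\in\cS$, the points $z_S+y_S^n$ stay in $\C_{I,r'}$ for some $r'$, and
\[u(T+1,z_S+y_S^n)\geq U(t^n,x^n)/(2N)\to\infty.\]
Therefore $I\in\cS_{T+1}=\cS$, so that $z_I$ is one of the chosen points. For large $n$, we have $z_I\preceq r\e+x^n/2$, and thus $z_I+y_I^n\preceq r\e+x^n$. Condition \eqref{e.alt} holds with $L=h=0$. Lemma~\ref{l.amp} with $\kappa=2N$ now yields
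\begin{align*}
U(t^n,x^n)\leq2N\big(u(t_I^n,r\e+x^n)-L_0\big)\leq u(2Nt^n_I,r\e+x^n)\leq v(t^n,x^n),
\end{align*}
which is a contradiction.

\textit{Step 3.} Proposition~\ref{p.cp}~\ref{c1} gives $U\leq v$ on $\R_+\times\mathring\C$. Taking $t_S=T$ and $y_S=\e$ for all $S$, we obtain
\begin{align*}
2N\big(M-L_0-\beta(\e)-1-\log N\big)\leq u\big(2N^2T,(r+2N)\e\big).
\end{align*}
This is false for large $M$, since $N$, $T$ and $r$ do not depend on $M$.
\end{proof}

\section{Stability on acute cones}\label{s.stab}

For Lipschitz data on an acute cone, Propositions~\ref{p.exist} and~\ref{p.growth} already give uniqueness in $\fM$. For data that are only continuous, we need to compare solutions whose difference may grow linearly. The following local estimate does this, and it also gives existence. Its proof uses a cutoff function adapted to the solution.

\begin{proposition}[Local stability]\label{p.stab}
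Let $\C$ be acute, let $T,L,r,\eta>0$, and set $\ell=L(1+\la\e,\cdot\ra)$. There is $R>0$ with the following property. If $u,v\in\fM$ are solutions satisfying $0\leq u,v\leq\ell$ on $[0,T]\times\C$, then
\begin{align*}
u-v\leq\eta T+\sup_{\C\cap B(0,R)}\big(u(0,\cdot)-v(0,\cdot)\big)_+\qquad\text{on }[0,T]\times(\C\cap B(0,r)).
\end{align*}
\end{proposition}

\begin{proof}
\textit{Step 1.} Set $K=5L/c$ and, on $[0,T]\times\C$,
\begin{align*}
m(t,x)=\sup_{\sigma\geq0}\{v(t,x+\sigma\e)-K\sigma\}.
\end{align*}
Since $K>L$, we have $v\leq m\leq\ell$, and the supremum is attained at some $\sigma\leq\ell(x)/(K-L)$. So $m$ is a continuous subsolution, increasing in space and nondecreasing in time. It satisfies $m(t,x+\sigma\e)\leq m(t,x)+K\sigma$ for $\sigma\geq0$. By \eqref{e.gamma}, $m(t,\cdot)$ is $\gamma K$-Lipschitz. By \ref{V2}, $m$ is then Lipschitz in time, with
\[0\leq\partial_tm\leq h:=\max_{\C\cap B(0,\gamma K)}\H.\]

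\textit{Step 2.} By the uniform continuity of $\H$ on bounded sets, there is $A\geq h$, independent of $u$ and $v$, such that
\begin{align}\label{e.A}
\H\big((1-\lambda)p+5\lambda L\e\big)\leq(1-\lambda)\H(p)+\lambda A+\eta,\quad\forall p\in\C\cap B(0,\gamma K),\ \lambda\in[0,1].
\end{align}
Fix a smooth $\theta:\R\to\R_+$ with $\theta=0$ on $(-\infty,0]$, $0\leq\theta'\leq\frac12$ and $\theta(z)\geq\frac z2-1$. Set
\begin{align*}
\zeta(t,x)=5L(\la\e,x\ra-r)+A(t-T),\qquad V=v+\theta(\zeta-m)+\eta t.
\end{align*}
For $|x|\leq r$, we have $V=v+\eta t$. Since $m\leq\ell$, we also have $V\geq2L\la\e,x\ra-C$, with $C$ independent of $u$ and $v$. Hence there is $R$, also independent of $u$ and $v$, such that $V\geq\ell\geq u$ for $|x|\geq R$. By Proposition~\ref{p.cp}~\ref{c2}, it suffices to show that $V$ is a supersolution.

\textit{Step 3.} Consider first the open set $O=\{m>v\}\cap((0,T)\times\mathring\C)$. At a point of $O$, the optimal $\sigma$ is positive, so $m(t,x+\delta\e)\geq m(t,x)+K\delta$ for small $\delta>0$. Thus $\nabla m\in\C$ and $|\nabla m|\geq K$ almost everywhere in $O$. By \eqref{e.acute}, this gives $5L\e\preceq\nabla m$. So the Lipschitz function $g=V-v$ satisfies
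\[\partial_tg\geq0\quad\text{and}\quad\nabla g\preceq0\qquad\text{almost everywhere in }O.\]
The same holds, locally in $O$, for the mollifications of $g$. As $\sF$ is increasing, the sum of $v$ and such a smooth function is a supersolution. By Lemma~\ref{l.F} and \ref{V3}, $V$ is a supersolution in $O$.

\textit{Step 4.} Now let $\phi$ touch $V$ from below at an interior point $(t,x)$ where $m=v$. Since $m\geq v$ everywhere, $\phi$ also touches $v+\theta(\zeta-v)+\eta t$ from below at $(t,x)$. By \ref{V1}, there is a function touching $v$ from below at $(t,x)$ whose derivatives $(\tau,p)$ satisfy
\begin{align*}
\partial_t\phi=(1-\lambda)\tau+\lambda A+\eta,\qquad\nabla\phi=(1-\lambda)p+5\lambda L\e
\end{align*}
for some $\lambda\in[0,\frac12]$. Here $p\in\C$ and $\tau\geq\H(p)$. The equality $m(t,x)=v(t,x)$ means that $v(t,x+\sigma\e)\leq v(t,x)+K\sigma$ for all $\sigma\geq0$. Hence $\la\e,p\ra\leq K$ and $|p|\leq\gamma K$. By \eqref{e.A}, we get $\partial_t\phi\geq\H(\nabla\phi)$.
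\end{proof}

\begin{corollary}\label{c.acute}
Let $\C$ be acute and let $\psi\in\Gc$ satisfy $\psi\leq\ell=L(1+\la\e,\cdot\ra)$ for some $L>0$. Then $\HJ(\mathring\C,\H;\psi)$ has exactly one solution in $\fM$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p.growth}, any two solutions satisfy the hypothesis of Proposition~\ref{p.stab} for each $T$, with a larger $L$. As $r$ and $\eta$ are arbitrary, they coincide.

For $n>L$, set $\psi_n(x)=\sup_{\sigma\geq0}\{\psi(x+\sigma\e)-n\sigma\}$. As in Step 1 above, $\psi_n\in\GL$ and $\psi\leq\psi_n\leq\ell$, and the optimal $\sigma$ is at most $\ell(x)/(n-L)$. So $\psi_n\to\psi$ locally uniformly. Let $f_n$ be the solution with data $\psi_n$ given by Proposition~\ref{p.exist}. Comparison with an affine solution gives $0\leq f_n\leq\ell+t\H(L\e)$. By Proposition~\ref{p.stab}, the sequence $(f_n)$ is uniformly Cauchy on compact sets. Its limit lies in $\fM$ and solves $\HJ(\mathring\C,\H;\psi)$ by \ref{V3}.
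\end{proof}

\section{Non-uniqueness}\label{s.ex}

We prove Theorem~\ref{t.sharp} by two explicit constructions. In both, a front comes in from infinity in finite time, and its steep parts slow down enough for the solution to stay finite forever. Throughout, $\omega$ is as in that theorem.

\subsection{Cones that are not acute}
Suppose that $\C$ is not acute. Then some $x\in\C\setminus\{0\}$ is not interior to $\C^*$. The segment from $\e$ to $x$ lies in $\C\setminus\{0\}$ and meets $\partial\C^*$. Taking a supporting hyperplane of $\C^*$ at such a point, we obtain unit vectors
\begin{align*}
a\in\C,\qquad b\in\C\cap\C^*,\qquad\la a,b\ra=0.
\end{align*}
Let $\mu$ be a smooth increasing diffeomorphism of $\R$ with $\mu(0)=0$ and $\mu(\tau)\leq\tau$ for $\tau\geq0$. Set $g=\exp\circ\mu^{-1}$ and
\begin{align}\label{e.data}
\H(p)=g(\la a,p\ra)\la b,p\ra,\qquad\psi(x)=\log(1+\la b,x\ra).
\end{align}
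Both functions are smooth and increasing on $\C$, and $\psi$ is Lipschitz. The Lipschitz solution is $\log(1+t+\la b,x\ra)$. We obtain other solutions through a Legendre transform, a tool also used in \cite{GGP} to construct unbounded solutions of conservation laws.

\begin{proposition}\label{p.ex1}
For the data \eqref{e.data}, $\HJ(\mathring\C,\H;\psi)$ has uncountably many solutions $u\in\fM$ with $u\geq\psi$. If $\mu$ is chosen to grow so slowly that $\mu(\rho^2)=o(\rho\wedge\omega(\rho))$ as $\rho\to\infty$, then these solutions satisfy the bound in Theorem~\ref{t.sharp}~\eqref{i.nonacute}.
\end{proposition}

\begin{proof}
We first solve the one-dimensional equation
\begin{align}\label{e.W}
\partial_sW=k(s,\partial_\xi W),\qquad\text{where}\quad k(s,\lambda)=\frac{1}{s+1/g(\lambda)}\quad(s>0,\ \lambda\geq0).
\end{align}

\textit{Step 1 (the concave envelope).}
Let $\hat k(s,\cdot)$ be the least concave majorant of $k(s,\cdot)$ on $\R_+$, and set
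\begin{align}\label{e.nu}
\nu(s)=\sup_{\lambda>0}\frac{k(s,\lambda)-k(s,0)}{\lambda}=\sup_{\lambda>0}\frac{g(\lambda)-1}{\lambda(1+s)(1+sg(\lambda))}.
\end{align}
The function $\nu$ is finite and nonincreasing. We have $\hat k\leq1/s$ and
\[D(s,\lambda):=k(s,0)+\nu(s)\lambda-\hat k(s,\lambda)\geq0.\]
In particular, $\hat k(s,\cdot)$ is continuous on $\R_+$ and $\hat k(s,0)=k(s,0)=1/(1+s)$. The bound $|k(s,\cdot)-k(r,\cdot)|\leq|1/s-1/r|$ passes to $\hat k$, so $\hat k$ is jointly continuous.

Taking $\lambda=\mu(\log(1/s))$ in \eqref{e.nu} gives $\nu(s)\geq1/(4s\mu(\log(1/s)))$ for $s\leq1/4$. Hence $X(s)=\int_s^1\nu$ satisfies
\begin{align}\label{e.X}
X(\exp(-\tau))\geq\int_2^\tau\frac{\d\tau'}{4\mu(\tau')}\geq\frac{\tau-2}{4\mu(\tau)},\quad\forall\tau\geq2.
\end{align}
Since $\mu(\tau)\leq\tau$, both $\nu(s)$ and $X(s)$ tend to infinity as $s\to0$.

Fix $\Lambda>0$. The quotient in \eqref{e.nu} is bounded on $(0,\Lambda]$ uniformly in $s$, and it tends to zero as $\lambda\to\infty$. So, for small $s$, the supremum is attained beyond $\Lambda$. For such $s$, we have $D(s,\cdot)=0$ on $[0,\Lambda]$. We can therefore define
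\begin{align*}
\Phi(s,\lambda)=\log(1+s)-\lambda X(s)-\int_0^sD(r,\lambda)\,\d r.
\end{align*}
For each $\Lambda$, the function $\Phi(r,\cdot)$ is affine on $[0,\Lambda]$ when $r$ is small. Moreover, for $0<r\leq s$,
\begin{align}\label{e.Phi}
\Phi(s,\lambda)=\Phi(r,\lambda)+\int_r^s\hat k(r',\lambda)\,\d r'\leq\log(1+r)-\lambda X(r)+\log\frac sr.
\end{align}
In particular, $\Phi$ is continuous, it is concave in $\lambda$, and $\partial_s\Phi=\hat k$.

\textit{Step 2 (the profile).}
For $s>0$ and $\xi\in\R$, define
\begin{align*}
W(s,\xi)=\sup_{\lambda\geq0}\{\lambda\xi+\Phi(s,\lambda)\}.
\end{align*}
By \eqref{e.Phi} and $X(0+)=\infty$, the supremum can be restricted to a bounded set, locally uniformly in $(s,\xi)$. So $W$ is finite and continuous, and the maximizers form a compact interval $I(s,\xi)$. The function $W$ is nondecreasing in both variables, satisfies $W\geq\log(1+s)$, and tends to infinity with $\xi$. By \eqref{e.Phi},
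\begin{align}\label{e.Wbound}
W(s,\xi)\leq\log(1+r)+\log\frac sr\qquad\text{if }0<r\leq s\text{ and }\xi\leq X(r).
\end{align}
Taking $r=s$ gives $W(s,\xi)=\log(1+s)$ for $\xi\leq X(s)$. Thus $W$ extends continuously by $W(0,\cdot)=0$.

\textit{Step 3 (subsolution).}
Let $\phi$ touch $W$ from above at $(s,\xi)$ with $s>0$, and let $\lambda\in I(s,\xi)$. Then $\phi$ also touches the $C^1$ function $(s',\xi')\mapsto\lambda\xi'+\Phi(s',\lambda)$. Hence $\partial_\xi\phi=\lambda$ and $\partial_s\phi=\hat k(s,\lambda)$. In particular, $I(s,\xi)=\{\lambda\}$. It remains to show that $\hat k(s,\lambda)=k(s,\lambda)$.

Otherwise, $\lambda>0$ and $\hat k(s,\cdot)>k(s,\cdot)$ on a compact interval $J$ with $\lambda$ in its interior. For $r<s$, we have $k(s,\cdot)=\Theta(k(r,\cdot))$, where $\Theta(z)=z/(1+(s-r)z)$ is increasing and concave on $\R_+$. Therefore $\hat k(s,\cdot)\leq\Theta(\hat k(r,\cdot))$, which forces $\hat k(r,\cdot)>k(r,\cdot)$ on $J$. The least concave majorant of a continuous function is affine on any interval where the two differ. So $\hat k(r,\cdot)$ is affine on $J$ for all $r\leq s$. By \eqref{e.Phi} with $r$ small, so is $\Phi(s,\cdot)$. This gives $J\subset I(s,\xi)$, a contradiction.

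\textit{Step 4 (supersolution).}
Let $\phi$ touch $W$ from below at $(s,\xi)$ with $s>0$. By Danskin's formula for the directional derivatives of a maximum, $(\partial_s\phi,\partial_\xi\phi)$ lies in the convex hull of $\{(\hat k(s,\lambda),\lambda):\lambda\in I(s,\xi)\}$. The function $\Phi(s,\cdot)$ is affine on $I(s,\xi)$. In \eqref{e.Phi}, all the terms of the decomposition are concave in $\lambda$, and the integrand is continuous. So $\hat k(s,\cdot)$ is affine on $I(s,\xi)$ as well. Hence $\partial_s\phi=\hat k(s,\partial_\xi\phi)\geq k(s,\partial_\xi\phi)$. We have shown that $W$ solves \eqref{e.W}.

\textit{Step 5 (lifting to the cone).}
For $\kappa\in\R$, set
\begin{align*}
u_\kappa(t,x)=\log y+W(s,\xi),\qquad\text{where}\quad y=1+\la b,x\ra,\quad s=t/y,\quad\xi=\kappa+\la a,x\ra.
\end{align*}
This function is continuous, with $u_\kappa(0,\cdot)=\psi\leq u_\kappa$. Since $s\hat k\leq1$, each function $\log y+\lambda\xi+\Phi(t/y,\lambda)$ is nondecreasing in $y$ and in $\xi$. So $u_\kappa\in\fM$.

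Let $\phi$ touch $u_\kappa$ at an interior point. We use $(s,\xi,y)$ and the component of $x$ orthogonal to $a$ and $b$ as coordinates. Varying $y$ alone gives $s\partial_t\phi+\la b,\nabla\phi\ra=1/y$. Varying $(s,\xi)$ gives a function that touches $W$ from the same side, with derivatives $y\partial_t\phi$ and $\lambda=\la a,\nabla\phi\ra$. Finally,
\begin{align*}
\partial_t\phi-\H(\nabla\phi)=\frac{1+sg(\lambda)}{y}\big(y\partial_t\phi-k(s,\lambda)\big).
\end{align*}
Thus $u_\kappa$ is a solution. As $u_\kappa(1,0)=W(1,\kappa)$ is continuous and unbounded in $\kappa$, uncountably many of these solutions are distinct.

\textit{Step 6 (growth).}
Assume the additional condition on $\mu$, and fix $\kappa$ and $T\geq1$. For large $\rho=|x|$, the number $\tau=2+8\rho\mu(\rho^2)$ is at most $\rho^2$. So \eqref{e.X} gives $X(\exp(-\tau))\geq2\rho\geq\xi$. By \eqref{e.Wbound}, for $t\leq T$,
\begin{align*}
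u_\kappa(t,x)\leq\log(1+\rho)+\log(2T)+\tau=o(\rho\,\omega(\rho)).
\end{align*}
This proves the claimed bound.
\end{proof}

\subsection{Superlinear initial conditions}
It is enough to work on the half-line. Indeed, given $G$, $\psi_0$ and $w$ as in the next proposition, the functions
\begin{align*}
\H(p)=G(\la\e,p\ra),\qquad\psi(x)=\psi_0(\la\e,x\ra),\qquad u(t,x)=w(t,\la\e,x\ra)
\end{align*}
have the properties required in Theorem~\ref{t.sharp}~\eqref{i.super}. To check the equation, restrict test functions to lines parallel to $\e$.

\begin{proposition}\label{p.ex2}
There are nondecreasing, locally Lipschitz $G,\psi_0:\R_+\to\R_+$, with $\psi_0'\leq2+\omega$ almost everywhere, such that the problem
\begin{align*}
\partial_tw=G(\partial_xw)\quad\text{on }(0,\infty)^2,\qquad w(0,\cdot)=\psi_0,
\end{align*}
has uncountably many solutions that are nondecreasing in $x$ and satisfy $0\leq w-\psi_0\leq C_T+\omega(x)$ on $[0,T]\times\R_+$ for every $T$.
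\end{proposition}

\begin{proof}
\textit{Step 1 (the data).}
Fix $1\leq c_0<c_1<\cdots$ with $\prod_{k\geq1}\frac{c_k}{c_k+c_{k-1}}>\frac45$. Set $h_0=0$ and $h_{n+1}=h_n+c_n$. Starting from $z_0=0$, define for $n\geq1$
\begin{align*}
y_n=z_{n-1}+c_{n-1},\qquad z_n=y_n+c_{n-1}/\delta_n,
\end{align*}
where $\delta_n\in(0,1)$ is so small that
\begin{align}\label{e.delta}
c_{n-1}/\delta_n\geq nc_{n+1},\qquad\omega(z_n)\geq(n+1)h_{n+3}.
\end{align}
Let $G$ be the continuous function with $G(n)=h_n$ that is affine on $[0,1]$ and, for $n\geq1$, is constant on $[n,n+1-\delta_n]$ and affine on $[n+1-\delta_n,n+1]$. Let $\psi_0(0)=0$, with $\psi_0'=n-1$ on $(z_{n-1},y_n)$ and $\psi_0'=n+1-\delta_n$ on $(y_n,z_n)$. By \eqref{e.delta}, $\psi_0'\leq2+\omega$.

By a \textit{plane} of slope $\lambda$, we mean a function $\lambda x+G(\lambda)t+\text{constant}$. Let $A_n$, $E_n$ and $S_n$ be the planes of slopes $n-1$, $n$ and $n+1-\delta_n$ that equal $\psi_0(y_n)$ at $(0,y_n)$. Set $v_n=A_n\vee E_n\vee S_n$. We have
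\begin{align}\label{e.AES}
A_n\geq E_n\iff x\leq y_n-c_{n-1}t,\qquad S_n\geq E_n\iff x\geq y_n.
\end{align}
For $t<1$, define $v=v_n$ on $[z_{n-1},z_n]$. Then $v(0,\cdot)=\psi_0$. Near $x=z_n$ with $n\geq1$, we have $v=S_n\wedge A_{n+1}$, and both planes equal $\psi_0(z_n)+h_nt$ at $x=z_n$.

\textit{Step 2 (the front).}
Fix $t_\infty\in[0,\frac12]$ and set
\begin{align*}
t_n=3-(3-t_\infty)\prod_{k>n}\frac{c_k}{c_k+c_{k-1}},\quad n\geq0.
\end{align*}
Then $t_0<1$, the sequence $(t_n)$ decreases to $t_\infty$, and $(c_n+c_{n-1})t_{n-1}=c_nt_n+3c_{n-1}$. For $n\geq1$, let $P_n$ be the plane of slope $n+1$ that equals $v$ at $(t_n,z_n)$. The recursion and the identity $\psi_0(z_n)-\psi_0(z_{n-1})=(n+1)(z_n-z_{n-1})-3c_{n-1}$ give
\begin{align}
P_n-S_n&=\delta_n(x-z_n)+c_n(t-t_n),\label{e.PS}\\
P_n-A_n&=2(x-z_{n-1})+(c_n+c_{n-1})(t-t_{n-1}),\label{e.PA}\\
P_{n+1}-P_n&=x-z_n+c_{n+1}(t-t_n).\label{e.PP}
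\end{align}
Set $Q_n=\sup_{k\geq n}P_k$. By \eqref{e.delta} and \eqref{e.PP},
\begin{align}\label{e.Q}
Q_n=P_n\quad\text{on }[0,n]\times[0,z_{n-1}].
\end{align}
In particular, each $Q_n$ is locally a maximum of finitely many planes. Define
\begin{align*}
w=\begin{cases}
v, & t\leq t_\infty,\\
v, & t_n<t\leq t_{n-1},\ x\leq z_{n-1},\\
v_n\vee Q_n, & t_n<t\leq t_{n-1},\ x\geq z_{n-1},\\
Q_1, & t>t_0.
\end{cases}
\end{align*}
By \eqref{e.PA} and \eqref{e.Q}, the two middle formulas agree at $x=z_{n-1}$, and $w=v$ near $x=z_{n-1}$ when $t_n<t<t_{n-1}$.

We check continuity across $t=t_n$. For $n\geq1$, the functions $v_n$, $v_{n+1}$, $P_n$ and $Q_{n+1}$ agree at $(t_n,z_n)$. The slopes of $v_n$ are less than $n+1$, those of $v_{n+1}$ are less than $n+2$, and those of $Q_{n+1}$ are at least $n+2$. So both one-sided limits at $t=t_n$ equal $v$ for $x\leq z_n$ and $Q_{n+1}$ for $x\geq z_n$. Likewise, $v_1\vee Q_1=Q_1$ at $t=t_0$. Finally, $w=v$ on $[0,t_n]\times[0,z_n]$ for every $n$. Thus $w$ is continuous, locally piecewise affine, and nondecreasing in $x$.

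\textit{Step 3 (the equation).}
By \ref{V4}, it suffices to consider points with $t\notin\{t_n:n\geq0\}$. Near such a point, there are two possibilities. The first is that $w=S_n\wedge A_{n+1}$ for some $n$. This is a solution, because $G$ is constant between the two slopes.

The second is that $w$ is a maximum of finitely many planes, and hence a subsolution. Call a plane in this maximum \textit{active} if it equals $w$ at the point. If $\phi$ touches $w$ from below, then $(\partial_t\phi,\partial_x\phi)$ is a convex combination of the pairs $(G(\lambda),\lambda)$, with $\lambda$ ranging over the active slopes.

Suppose that all these slopes are integers. The piecewise affine interpolation of $(h_n)$ is convex and lies above $G$, so $\partial_t\phi\geq G(\partial_x\phi)$.

Otherwise, the maximum is $v_n$ or $v_n\vee Q_n$, and $S_n$ is active. By \eqref{e.AES}, $A_n$ is not active. If the maximum is $v_n\vee Q_n$, then $t>t_n$, and \eqref{e.PS} and \eqref{e.delta} give
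\[z_n-x\geq\frac{c_n}{\delta_n}(t-t_n)>c_{n+1}(t-t_n).\]
By \eqref{e.PP} and \eqref{e.Q}, we get $Q_{n+1}=P_{n+1}<P_n$ at the point. In both cases, all the active slopes lie in $[n,n+1]$. As $G$ is convex on this interval, we again have $\partial_t\phi\geq G(\partial_x\phi)$.

\textit{Step 4 (conclusion).}
By \eqref{e.PA} and \eqref{e.Q}, we have $w(1,0)=(c_0+c_1)(1-t_0)$. So different values of $t_\infty$ give different solutions. By \eqref{e.Q}, the slopes of $w$ on $[0,n]\times[0,z_n]$ are at most $n+2$, so $0\leq w-\psi_0\leq nh_{n+2}$ there. If $n\geq2$ and $x\geq z_{n-1}$, this is at most $\omega(x)$ by \eqref{e.delta}. Applying this for all $n\geq T\vee2$ gives the claimed bound.
\end{proof}

\section{Variational representations of solutions}\label{s.var}

For $g:\C\to\R$, let $g^*(y)=\sup_{x\in\C}\{\la x,y\ra-g(x)\}$. We transfer two formulas of \cite{BE} from the whole space to the cone. Write $\circledast$ for the usual convex conjugate on $\cH$. The solution of \eqref{e.whole} equals $\sup_y\{\bar\psi(x+ty)-t\sG^\circledast(y)\}$ if $\sG$ is convex, and $\sup_p\{\la p,x\ra-\bar\psi^\circledast(p)+t\sG(p)\}$ if $\bar\psi$ is convex. Only finite functions on $\C$ need to be conjugated. That such functions cause no difficulty for biconjugation was observed, for the order induced by $\C$, in \cite[Proposition~3.1]{CXfm}.

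\begin{proposition}[Hopf--Lax and Hopf formulas]\label{p.var}
Let $\H\in\Gc$ and $\psi\in\GL$, and let $f$ be given by Proposition~\ref{p.exist}. Let $t>0$ and $x\in\C$. If $\H$ is convex, then
\begin{align}\label{e.HL}
f(t,x)=\sup_{y\in\C}\{\psi(x+ty)-t\H^*(y)\}.
\end{align}
If $\psi$ is convex, then
\begin{align}\label{e.Hopf}
f(t,x)=\sup_{p\in\C}\{\la p,x\ra-\psi^*(p)+t\H(p)\}.
\end{align}
\end{proposition}

\begin{proof}
Let $L=\|\psi\|_{\mathrm{Lip}}$. By Proposition~\ref{p.exist} and its proof, $f$ is the restriction of the solution of \eqref{e.whole} for every continuous $\sG$ that equals $\H$ on $\C\cap B(0,L)$.

Suppose that $\H$ is convex. At each $p\in\mathring\C$, it has a subgradient $y$. By monotonicity, $y\in\C$, and by convexity, $\la\e,y\ra\leq\H(p+\e)-\H(p)$. By \eqref{e.gamma}, these subgradients are bounded for bounded $p$. Hence, for large $R$, the finite convex function
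\begin{align*}
\sG(p)=\sup_{y\in\C\cap B(0,R)}\{\la y,p\ra-\H^*(y)\},\quad p\in\cH,
\end{align*}
equals $\H$ on $\mathring\C\cap B(0,L+1)$, and thus on $\C\cap B(0,L)$. Its conjugate $\sG^\circledast$ equals $\H^*$ on $\C\cap B(0,R)$ and is infinite elsewhere. This gives \eqref{e.HL} with the supremum restricted to $B(0,R)$, and we let $R\to\infty$.

Suppose that $\psi$ is convex, and let $\sG$ be any continuous extension of $\H$. Then $\bar\psi$ is convex, and
\begin{align*}
\bar\psi^\circledast(p)=\sup_{y\in\C}\ \sup_{z\in\C^*}\{\la p,y-z\ra-\psi(y)\}.
\end{align*}
This equals $\psi^*(p)$ for $p\in\C$ and is infinite otherwise, which gives \eqref{e.Hopf}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} O.~Alvarez, J.-M. Lasry, and P.-L. Lions. Convex viscosity solutions and state constraints. \textit{J. Math. Pures Appl.}, 76:265--288, 1997.

\bibitem{BCD} M.~Bardi and I.~Capuzzo-Dolcetta. \textit{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}. Birkh\"auser, 1997.

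\bibitem{BE} M.~Bardi and L.~C. Evans. On Hopf's formulas for solutions of Hamilton--Jacobi equations. \textit{Nonlinear Anal.}, 8:1373--1381, 1984.

\bibitem{B} G.~Barles. A weak Bernstein method for fully nonlinear elliptic equations. \textit{Differential Integral Equations}, 4:241--262, 1991.

\bibitem{CM} H.-B. Chen and J.-C. Mourrat. On Hamilton--Jacobi equations and perceptron models. arXiv:2611.20870, 2026.

\bibitem{CXfm} H.-B. Chen and J.~Xia. Fenchel--Moreau identities on convex cones. arXiv:2011.06979, 2020.

\bibitem{CXtensor} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations for inference of matrix tensor products. arXiv:2009.01678, 2020.

\bibitem{CXspin} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations from mean-field spin glasses. arXiv:2201.12732, 2022.

\bibitem{CX} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations with monotone nonlinearities on convex cones. arXiv:2206.12537, 2022.

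\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \textit{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{CL86} M.~G. Crandall and P.-L. Lions. On existence and uniqueness of solutions of Hamilton--Jacobi equations. \textit{Nonlinear Anal.}, 10:353--370, 1986.

\bibitem{CL87} M.~G. Crandall and P.-L. Lions. Remarks on the existence and uniqueness of unbounded viscosity solutions of Hamilton--Jacobi equations. \textit{Illinois J. Math.}, 31:665--688, 1987.

\bibitem{CN} M.~G. Crandall and R.~Newcomb. Viscosity solutions of Hamilton--Jacobi equations at the boundary. \textit{Proc. Amer. Math. Soc.}, 94:283--290, 1985.

\bibitem{DM} T.~Dominguez and J.-C. Mourrat. \textit{Statistical Mechanics of Mean-Field Disordered Systems: A Hamilton--Jacobi Approach}. EMS Press, 2024.

\bibitem{E} L.~C. Evans. \textit{Partial Differential Equations}. American Mathematical Society, second edition, 2010.

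\bibitem{FK} J.~Faraut and A.~Kor\'anyi. \textit{Analysis on Symmetric Cones}. Oxford University Press, 1994.

\bibitem{GGP} L.~V. Gargyants, A.~Yu. Goritsky, and E.~Yu. Panov. Constructing unbounded discontinuous solutions of scalar conservation laws using the Legendre transform. \textit{Sb. Math.}, 212(4), 2021.

\bibitem{GP} A.~Yu. Goritskii and E.~Yu. Panov. Locally bounded generalized entropy solutions to the Cauchy problem for a first-order quasilinear equation. \textit{Trudy Mat. Inst. Steklova}, 236:120--133, 2002.

\bibitem{I} H.~Ishii. Uniqueness of unbounded viscosity solution of Hamilton--Jacobi equations. \textit{Indiana Univ. Math. J.}, 33:721--748, 1984.

\bibitem{M} J.-C. Mourrat. Nonconvex interactions in mean-field spin glass models. \textit{Probab. Math. Phys.}, 2:281--339, 2021.

\bibitem{So} P.~E. Souganidis. A remark about viscosity solutions of Hamilton--Jacobi equations at the boundary. \textit{Proc. Amer. Math. Soc.}, 96:323--329, 1986.

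\bibitem{St} T.~Str\"omberg. The Hopf--Lax formula gives the unique viscosity solution. \textit{Differential Integral Equations}, 15:47--52, 2002.

\bibitem{W} D.~V. Widder. Positive temperatures on an infinite rod. \textit{Trans. Amer. Math. Soc.}, 55:85--95, 1944.

\bibitem{Z} X.~Zhu. Local monotonicity and comparison without a boundary condition for degenerate Hamilton--Jacobi--Bellman equations. arXiv:2612.11145, 2026.

\end{thebibliography}

\end{document}
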